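\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Emission tomography in a domain with a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of both the attenuation $a$ and the source density $f$ from the attenuated Radon transform $R_af$ in the plane, known as the SPECT identification problem. On a disc this is impossible in general. We prove that one corner restores uniqueness. Let the body be a convex polygon with straight or curved sides. Then every smooth pair $(a,f)$ with $f\ge0$ which is real analytic near one vertex, and has $f>0$ at that vertex, is determined by $R_af$ among \emph{all} pairs of bounded measurable functions on the body. There is no smallness, genericity or piecewise constant assumption. We also prove uniqueness for smooth attenuations and bodies of any shape when the source has a corner near which the attenuations are analytic.
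\end{abstract}

\section{Introduction}

Emission tomography aims to image a radioactive source from the photons that leave a body. Let $\Omega\subset\R^2$ be the body, and let the source density $f$ and the attenuation $a$ vanish outside it. The flux $u(z,\theta)$ of photons at the point $z$ travelling in the direction $\theta\in\mathbb S^1$ solves
\begin{equation}\label{transport}
\theta\cdot\nabla u+au=f,\qquad u=0\ \text{ where the ray enters }\Omega.
\end{equation}
The outgoing flux is the attenuated Radon transform
\[
R_af(s,\theta)=\int_{\R}f(s\theta^\perp+t\theta)\,e^{-Da(s\theta^\perp+t\theta,\theta)}\dd t,
\qquad Da(z,\theta)=\int_0^\infty a(z+t\theta)\dd t .
\]
The identification problem of Single Photon Emission Computed Tomography (SPECT) asks whether $R_af$ determines both $a$ and $f$.

If $a$ is known then $f$ can be recovered explicitly \cite{ABK,Nov}. If it is not, uniqueness fails for radial pairs \cite{GN,Ste}. Stefanov \cite{Ste} showed that the linearised problem is governed by a Hamiltonian flow, whose rays are closed circles in the radial case. He proved local uniqueness and H\"older stability near suitable pairs, for perturbations supported in a set that traps no ray. An approach through range conditions was developed by Bal and Jollivet \cite{BJ}.

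The global results known to us need strong a priori information. Sources made of finitely many points were studied in \cite{Nat,Bom}. For the exponential Radon transform, the constant attenuation is determined unless $f$ is radial \cite{Her,Sol}. Bukhgeim \cite{Buk} treated a constant attenuation on an unknown star shaped set. Our starting point is the work of Holman and Richardson \cite{HR1}, who read a piecewise constant, or multi-bang, attenuation with nested convex interfaces from the singularities of the data. They later allowed general piecewise analytic interfaces and discontinuous sources under a non-cancellation condition \cite{HR2}. That condition was recently verified for models of nuclear fuel rods \cite{PGET}. Whenever these papers recover the attenuation, both of the attenuations being compared are piecewise constant. The conclusion of \cite{HR1} asks how far the hypotheses on $a$ and $f$ can be relaxed, and points to sources of small support.

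In this paper we give global uniqueness theorems for variable attenuation. Our results, stated precisely in section \ref{sec:theory}, are the following.
\begin{enumerate}
\item Theorem \ref{thm1}. If $a$ and $f$ are analytic near a corner of a convex body and $f$ is non-zero at the corner, then any bounded pair with the same data agrees with $(a,f)$ near the corner.
\item Theorem \ref{thm2}, the main result. If in addition $a$ and $f\ge0$ are smooth in the body, then any bounded pair with the same data agrees with $(a,f)$ everywhere.
\item Theorem \ref{thm3}. A corner of the source gives global uniqueness among smooth attenuations that are analytic near it. The source may be rough elsewhere and its support may be arbitrarily small.
\end{enumerate}
In Theorem \ref{thm2} the two pairs need not be close, and the second is only assumed to be bounded. The theorem is false on a disc, even for pairs that are constant near the whole boundary.

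The proof of Theorem \ref{thm1} continues the two orientations of a line to a common complex direction. There the two equations can be subtracted, which eliminates the unknown source. For Theorem \ref{thm2} we use the corner as a transmission source hidden inside the body. The radiation it emits has a kink across every line through the vertex, and we show that no bounded change of the coefficients can imitate that kink.

Several of the tools are borrowed. Holomorphic integrating factors come from \cite{ABK,Nov}, and continuation in the direction variable has recently been used for local injectivity of linear ray transforms in \cite{TT}. Testing against exponentials at a corner is familiar from corner scattering \cite{BPS}. Lemma \ref{lem:moment} is a version of the local theorems of Strichartz \cite{Str} and Boman and Quinto \cite{BQ}. The last steps of Theorems \ref{thm2} and \ref{thm3} are related to uniqueness for fan beams \cite{HSSW} and for Riesz potentials \cite{IM}.

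Subsection \ref{sec:def} fixes the notation, and subsections \ref{sec:thm1}, \ref{sec:thm2} and \ref{sec:thm3} contain one theorem each. Section \ref{sec:ex} gives examples, including a result in three dimensions, and section \ref{sec:conc} lists what remains open.

\section{Uniqueness results for the identification problem}\label{sec:theory}

\subsection{Problem set-up and definitions}\label{sec:def}

All coefficients are real valued, and identities between bounded functions hold almost everywhere. We write $z=(x,y)$. We always compare two pairs $(a,f)$ and $(b,g)$ with $R_af=R_bg$, and we put
\[
\phi=a-b,\qquad \psi=f-g .
\]
A smooth function is \emph{flat} at a point if it vanishes there with all of its derivatives.

\begin{defn}{\bf (Curvilinear polygon)}
A convex curvilinear polygon is a bounded convex open set $\Omega\subset\R^2$ whose boundary consists of finitely many regular arcs, each real analytic up to and including its end points, which meet at interior angles less than $\pi$. The arcs are the \emph{sides} and the points where they meet are the \emph{vertices}.
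\end{defn}

\begin{defn}{\bf (Smooth and analytic coefficients)}
We write $C^\infty(\overline\Omega)$ for the restrictions to $\Omega$ of functions in $C_c^\infty(\R^2)$. A function on $\Omega$ is \emph{analytic at the vertex} $z_0$ if, near $z_0$, it is the restriction of a function that is real analytic in a full neighbourhood of $z_0$.
\end{defn}

We will use two standard results. The first is that
\begin{equation}\label{inj}
R_a \text{ is injective on compactly supported bounded functions if } a\in C_c^\infty(\R^2).
\end{equation}
Indeed, an element of the kernel is smooth because $R_a^*R_a$ is an elliptic pseudodifferential operator, and then the inversion formula of \cite{Nov} applies.

For the second, call a quantity \emph{exponentially small} if it is $O(e^{-c\tau})$ as $\tau\to+\infty$ for some $c>0$. Suppose that holomorphic functions $\Theta_\tau$ on a rectangle or disc are bounded uniformly in $\tau$. Suppose also that they are uniformly exponentially small on a fixed segment, which is either interior or a boundary segment up to which they are continuous. Then they are uniformly exponentially small on each compact subset of the interior. This is a case of the two constants theorem.

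We describe the line $y=l+kx$, oriented by the unit vector $(1,k)/\sigma$, by the triple $(l,k,\sigma)$, where $\sigma^2=1+k^2$. The two signs of $\sigma$ give the two orientations. Given extensions $\tilde a$ and $\tilde f$ of $a$ and $f$, we set
\[
A(x,l,k)=\int_0^x\tilde a(t,l+kt)\dd t,\qquad
B(x,l,k)=\sigma\int_0^x\tilde f(t,l+kt)\,e^{\sigma A(t,l,k)}\dd t .
\]
We write $B_{\rm in}$ for the value of $B$ at the point where the oriented line enters $\Omega$. In integrals with respect to $x$, functions of $z$ are evaluated on the line.

\begin{lemma}\label{lem:id}
Let $\Omega$ be bounded and convex, let $a,f,b,g\in L^\infty(\Omega)$, and suppose $R_af=R_bg$. For almost every oriented line on whose chord $\tilde a=a$ and $\tilde f=f$,
\begin{equation}\label{id}
\int e^{-\sigma\int_0^x\phi}\Big(\psi e^{\sigma A}-\phi\,(B-B_{\rm in})\Big)\dd x=0 .
\end{equation}
\end{lemma}

\begin{proof}
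Let $u$ and $v$ solve \eqref{transport} for the two pairs. On the chord we have $u'+\sigma au=\sigma f$, so $ue^{\sigma A}=B-B_{\rm in}$. The difference $w=u-v$ vanishes at both ends of the chord and satisfies $w'+\sigma bw=\sigma(\psi-\phi u)$. Multiply by the integrating factor $\exp(\sigma A-\sigma\int_0^x\phi)$ and integrate.
\end{proof}

\noindent The only rough weight in \eqref{id} is the exponential of $\int_0^x\phi$. We replace it by a weight that is holomorphic in $k$. Put
\[
\zeta=\zeta_k(z)=y-kx,\qquad X_k=\partial_x+k\partial_y,\qquad
G_kF(z)=\frac1{2\pi i}\int\frac{F(z')}{\zeta_k(z-z')}\dd z'\quad(\Im k>0).
\]
For non-real $k$ we use $\zeta$ as a complex coordinate on the plane.

\begin{lemma}\label{lem:G}
Let $F$ be bounded and compactly supported.
\begin{enumerate}
\item For $\Im k>0$ the function $G_kF$ is continuous, belongs to $W^{1,2}_{\rm loc}$, depends holomorphically on $k$, and satisfies $X_kG_kF=F$. Distributions annihilated by $X_k$ are holomorphic functions of $\zeta$.
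\item If $F$ is real, then $\Re(\sigma G_kF)$ is bounded uniformly in $z$ and in $(k,\sigma)$ ranging over any bounded set on which $|\Im\sigma|\le C\Im k$.
\item For each $x$ the map $k\mapsto G_kF(x,\cdot)\in L^2(\R)$ extends continuously to $\Im k\ge0$, with norm bounded uniformly in $x$ and $k$. For real $k$,
\[
G_kF(x,l+kx)=G_kF(0,l)+\int_0^xF(t,l+kt)\dd t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k_1+ik_2$. We have $X_k=2ik_2\,\partial_{\bar\zeta}$, and $G_k$ is the corresponding multiple of the Cauchy transform. This gives the first part.

The real part of the kernel is
\[
\frac1{2\pi}\,\frac{k_2x}{(y-k_1x)^2+k_2^2x^2},
\]
whose absolute value has integral $1/2$ with respect to $y$. So $\Re G_kF$ is bounded. Integrating the modulus of the kernel gives $|G_kF|\le C(1+\log^+(1/k_2))$, so $\Im\sigma\,\Im G_kF$ is bounded too.

Finally, the Fourier transform of $G_kF$ in $y$ is
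\[
\int_{-\infty}^xe^{-ik\xi(x-x')}\hat F(x',\xi)\dd x'\quad(\xi<0),\qquad
-\int_x^{\infty}e^{-ik\xi(x-x')}\hat F(x',\xi)\dd x'\quad(\xi>0).
\]
The exponentials have modulus at most one when $\Im k\ge0$. The third part follows by dominated convergence.
\end{proof}

\noindent We define
\[
E=\exp(-\sigma G_k\phi).
\]
On the sets in part 2 of the lemma, $E$ and $1/E$ are bounded, and $E$ is continuous up to real $k$ as a map into $L^2_{\rm loc}$. Multiplying \eqref{id} by a factor that is constant along the line, we obtain
\begin{equation}\label{idE}
\int E\,\Big(\psi e^{\sigma A}-\phi\,(B-B_{\rm in})\Big)\dd x=0 .
\end{equation}

\subsection{Theorem \ref{thm1} and related results}\label{sec:thm1}

\begin{theorem}\label{thm1}
Let $z_0$ be a vertex of a convex curvilinear polygon $\Omega$, and let $a,f,b,g\in L^\infty(\Omega)$. Suppose that $a$ and $f$ are analytic at $z_0$ and that $f(z_0)\ne0$. If $R_af=R_bg$, then $a=b$ and $f=g$ in a neighbourhood of $z_0$.
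\end{theorem}

\noindent In this subsection we take $z_0=0$ and choose the axes so that the tangent cone of $\Omega$ at $0$ is
\[
\mathcal C=\{|x|\le my\}.
\]
Then $\Omega\subset\mathcal C$. Near $0$ the sides are $x=\gamma_\pm(y)$, with $\gamma_\pm$ analytic and $\gamma_\pm'(0)=\pm m$. We use the analytic extensions $\tilde a$ and $\tilde f$. Note that
\begin{equation}\label{Rezeta}
\Re\zeta\ge y/2\quad\text{on }\mathcal C\quad\text{when }|\Re k|\le 1/(2m).
\end{equation}
We begin with two lemmas about Laplace transforms of functions supported in $\mathcal C$.

\begin{lemma}\label{lem:moment}
Let $F$ be bounded and supported in $\mathcal C$. Let $W(z,k)$ be holomorphic near the origin of $\C^3$, with $W(0,0)\neq0$. Suppose that, for some small $\delta>0$, the integral $\int_{y<\delta}FWe^{-\tau\zeta}\dd z$ is exponentially small, uniformly for complex $k$ near $0$. Then $F=0$ near $0$.
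\end{lemma}

\begin{proof}
By \eqref{Rezeta} we may decrease $\delta$, and we may assume $F=0$ for $y>\delta$. After absorbing $W(z,0)$ into $F$ we have
\[
W=1+\sum_{i\ge0,\ j\ge1}W_{ij}(y)x^ik^j,\qquad |W_{ij}|\le C^{i+j}.
\]
Let $\mu_n(y)=\int Fx^n\dd x$, and let $\mathcal I$ denote integration in $y$ from $0$. The coefficient of $k^n$ in our integral, multiplied by $n!\,\tau^{-n}$, is the Laplace transform of
\begin{equation}\label{mom}
\mu_n+\sum_{j=1}^n\frac{n!}{(n-j)!}\,\mathcal I^j\sum_{i\ge0}W_{ij}\,\mu_{n-j+i}.
\end{equation}
By Cauchy's estimates this transform is $O(e^{-c\tau})$, with $c$ independent of $n$. Hence \eqref{mom} vanishes on $(0,c)$.

Put $L=\max(m,4C)$ and $\delta'=\min(c,\delta,1/(4CL))$. Let $K$ be the least constant such that $|\mu_n(y)|\le K(Ly)^n$ for all $n$ and all $0<y<\delta'$. It is finite because $F$ is supported in $\mathcal C$. For $p\ge n-j$ we have $\frac{n!}{(n-j)!}\mathcal I^jy^p\le y^{p+j}$. The vanishing of \eqref{mom} therefore gives
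\[
|\mu_n(y)|\le K(Ly)^n\sum_{i\ge0,\ j\ge1}(C/L)^j(CLy)^i\le\tfrac49K(Ly)^n .
\]
So $K=0$, and $F=0$ for $y<\delta'$ by the Weierstrass theorem.
\end{proof}

\begin{lemma}\label{lem:ext}
Fix $k$ with $\Im k>0$ and $|\Re k|\le1/(2m)$. Let $F$ be bounded, with compact support in $\mathcal C$. The following are equivalent.
\begin{enumerate}
\item $\int Fe^{-\tau\zeta}\dd z$ is exponentially small.
\item There is a function $H(\zeta)$, holomorphic near $0$, such that $G_kF=H$ at all points near $0$ outside $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Re\zeta<0$ we have
\[
G_kF=-\frac1{2\pi i}\int_0^\infty e^{\tau\zeta}\Big(\int F(z')e^{-\tau\zeta_k(z')}\dd z'\Big)\dd\tau .
\]
If the first statement holds, the right side is holomorphic in a half plane $\Re\zeta<c$ with $c>0$. Since $G_kF$ is holomorphic outside $\mathcal C$, and the complement of $\mathcal C$ in a small disc about $0$ is connected, the second statement follows.

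Conversely, near $0$ the function $w=G_kF-H$ is supported in $\mathcal C$ and satisfies $X_kw=F$. If $\chi$ is a cut-off equal to one near $0$, then $\int\chi Fe^{-\tau\zeta}=-\int w\,(X_k\chi)\,e^{-\tau\zeta}$. This integral and $\int(1-\chi)Fe^{-\tau\zeta}$ are exponentially small by \eqref{Rezeta}.
\end{proof}

\noindent The next lemma is where the two orientations of each line are combined.

\begin{lemma}\label{lem:two}
Under the hypotheses of Theorem \ref{thm1}, the integral $\int\phi\,e^{-\tau\zeta}\dd z$ is exponentially small for each $k$ in a non-empty open subset of $\{|\Re k|<1/(2m)\}$.
\end{lemma}

\begin{proof}
Let $m\sinh\alpha_0=1/2$. On the rectangle
\[
\mathcal Q=\{\omega=\alpha+i\beta:\ |\alpha|\le\alpha_0,\ 0\le\beta\le\pi\}
\]
put $k=\sinh\omega$ and $\sigma=\cosh\omega$. Then $\sigma^2=1+k^2$, $|\Re k|\le1/(2m)$ and $|\Im\sigma|\le\Im k$. On the bottom and top sides $k$ is real, with $\sigma>0$ on the bottom and $\sigma<0$ on the top.

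Since $|1\mp mk|\ge1/2$, the equation $x=\gamma_\pm(\zeta+kx)$ has a solution
\[
x_\pm(\zeta,k)=\frac{\pm m\zeta}{1\mp mk}+O(\zeta^2),
\]
holomorphic for small $\zeta$ and for $\omega$ near $\mathcal Q$. The functions $A$ and $B$ extend holomorphically to small complex $x$ and $l=\zeta$. Put $B_\pm=B(x_\pm,\zeta,k)$, and for small $\delta>0$ define
\[
\Theta_\pm(\omega)=\int_{y<\delta}E\,\Big(\psi e^{\sigma A}-\phi\,(B-B_\pm)\Big)e^{-\tau\zeta}\dd z .
\]
By Lemma \ref{lem:G} and \eqref{Rezeta}, these functions are continuous on $\mathcal Q$, holomorphic inside, and bounded uniformly in $\tau>0$.

On the bottom side, a line with $0<l<\delta/2$ has its chord in $\{y<\delta\}$ and enters $\Omega$ at $x_-$. By \eqref{idE} the region $\zeta<\delta/2$ contributes nothing to $\Theta_-$. So $\Theta_-=O(e^{-\tau\delta/2})$ at almost every point of the bottom side, and at every point by continuity. On the top side the lines enter at $x_+$, and the same bound holds for $\Theta_+$.

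By the two constants theorem, $\Theta_+$ and $\Theta_-$ are both exponentially small at each interior point of $\mathcal Q$. In their difference $\psi$ cancels. Thus
\begin{equation}\label{diff}
\int_{y<\delta}E\phi N(\zeta)\,e^{-\tau\zeta}\dd z\quad\text{is exponentially small,}
\end{equation}
where
\[
N(\zeta)=B_+-B_-=\frac{2m\sigma f(0)}{1-m^2k^2}\,\zeta+O(\zeta^2).
\]

Fix an interior point $\omega\ne i\pi/2$. Then $\sigma\ne0$, so $N$ has a simple zero at $\zeta=0$. By \eqref{diff} and Lemma \ref{lem:ext}, there is a continuous function $w$ near $0$, vanishing outside $\mathcal C$, with $X_kw=E\phi N$. Since $X_kE=-\sigma\phi E$, the function $H_1=EN+\sigma w$ is holomorphic in $\zeta$ near $0$. It vanishes at $0$, so $H_1/N$ is holomorphic there as well.

Outside $\mathcal C$ we have $H_1/N=E$, which is bounded away from zero. Hence $G_k\phi=-\sigma^{-1}\log(H_1/N)$ near $0$ outside $\mathcal C$, for a suitable branch of the logarithm. The right side is holomorphic near $0$, and Lemma \ref{lem:ext} completes the proof.
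\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $\Phi_\tau(k)=\int\phi e^{-\tau\zeta}\dd z$ is entire in $k$, and is bounded by $\|\phi\|_{L^1}$ when $|\Re k|\le1/m$. The closed sets
\[
\{k:\ |\Phi_\tau(k)|\le ne^{-\tau/n}\text{ for all }\tau>0\},\qquad n=1,2,\dots,
\]
cover the open set of Lemma \ref{lem:two}. By Baire's theorem one of them contains a disc in that set. By the two constants theorem, $\Phi_\tau$ is then exponentially small uniformly for $k$ near $0$. Lemma \ref{lem:moment} with $W=1$ shows that $\phi=0$ for $y<\delta$, for some $\delta>0$.

Now take $\sigma=\sqrt{1+k^2}$ near $k=0$. By \eqref{id} we have $\int\psi e^{\sigma A}\dd x=0$ for small real $k$ and $l<\delta/2$. So $\int_{y<\delta}\psi e^{\sigma A}e^{-\tau\zeta}\dd z$ is exponentially small for small real $k$. It is holomorphic and uniformly bounded near $k=0$, so the same holds for small complex $k$. Lemma \ref{lem:moment} with $W=e^{\sigma A}$ gives $\psi=0$ near $0$.
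\end{proof}

\subsection{Theorem \ref{thm2} and related results}\label{sec:thm2}

\begin{theorem}\label{thm2}
Let $z_0$ be a vertex of a convex curvilinear polygon $\Omega$. Suppose that $a,f\in C^\infty(\overline\Omega)$ are analytic at $z_0$, that $f\ge0$, and that $f(z_0)>0$. If $b,g\in L^\infty(\Omega)$ and $R_bg=R_af$, then $b=a$ and $g=f$.
\end{theorem}

\begin{remark}
Analyticity of the coefficients is used only through Theorem \ref{thm1}. The sign of $f$ away from $z_0$ is used only in Lemma \ref{lem:side}, and only for a straight side.
\end{remark}

\noindent We now study lines that pass close to the vertex and then cross the body. We exchange the axes, so that $z_0=0$ and the tangent cone is $\{|y|\le mx\}$. The \emph{upper} and \emph{lower} sides are those tangent at $0$ to $y=mx$ and $y=-mx$. By Theorem \ref{thm1} there is $r>0$ such that
\begin{equation}\label{r}
\phi=\psi=0\quad\text{for }x<r .
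\end{equation}
We use extensions $\tilde a,\tilde f\in C_c^\infty(\R^2)$, and we take the principal branch $\sigma=\sqrt{1+k^2}$ in $|\Im k|<1$.

For real $l$ and $k$ let $P(l,k)=\int\phi(x,l+kx)\dd x$. For real $l$ and non-real $k$ let
\begin{equation}\label{eta}
\eta(l,k)=\frac1{2\pi i}\int\frac{\phi(z)}{l+kx-y}\dd z=\frac1{2\pi i}\int\frac{P(l,k')}{k-k'}\dd k',\qquad \Xi=e^{-\sigma\eta}.
\end{equation}
If $\Im k>0$ then $\eta(l,k)=G_k\phi(0,l)$. Also $\eta(l,\bar k)=-\overline{\eta(l,k)}$. So by Lemma \ref{lem:G}, $\Xi$ and $1/\Xi$ are bounded for bounded $k$ with $0<|\Im k|\le1/2$.

Denote boundary values from $\pm\Im k>0$ by superscripts $\pm$. The Plemelj formula gives $\eta^-=\eta^++P$, and so the jump of $\Xi$ is
\begin{equation}\label{Z}
Z=\Xi^+-\Xi^-=\Xi^+\big(1-e^{-\sigma P}\big).
\end{equation}
Since $P$ is real, $Z$ vanishes exactly where $P$ does.

Although $Z$ is only bounded, its averages in $k$ are smooth in $l$. To see this we use almost analytic extensions. A smooth function $\chi$ of real $k$ with compact support, which may depend smoothly on parameters, has a smooth extension $\tilde\chi$ with compact support in $|\Im k|<1/2$ such that $\partial_{\bar k}\tilde\chi$ and all its derivatives are $O(|\Im k|^\infty)$.

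\begin{lemma}\label{lem:weak}
If $\chi\in C_c^\infty(\R^2)$, then $\int Z(l,k)\chi(l,k)\dd k$ is a smooth function of $l$.
\end{lemma}

\begin{proof}
By Stokes' theorem in the two half planes,
\begin{equation}\label{stokes}
\int_\R Z\chi\dd k=2i\int_{\C}\Xi\;\partial_{\bar k}\tilde\chi\ \dd\Re k\dd\Im k .
\end{equation}
By \eqref{r} we have $|l+kx-y|\ge r|\Im k|$ on the support of $\phi$. Hence $|\partial_l^n\Xi|\le C_n|\Im k|^{-2n}$, and we may differentiate the right side any number of times.
\end{proof}

\noindent For $k$ in a compact interval $I\subset(-m,\infty)$ and $|l|<l_0$ small, the line $y=l+kx$ meets the lower side, continued past the vertex, at
\[
x_-(l,k)=-\frac{l}{m+k}+O(l^2).
\]
Put $q_-=B(x_-,l,k)$, which is a smooth function of $(l,k)$. For $l<0$ the line enters $\Omega$ at $x_-$, so $B_{\rm in}=q_-$. For $l>0$ this fails, and the next lemma expresses what the data say about the difference. Lines that miss $\Omega$ have $Z=0$, and we give $B_{\rm in}$ the value $q_-$ on them.

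\begin{lemma}\label{lem:kink}
Let $\chi$ be smooth with compact support in $(-l_0,l_0)\times I$, and put
\[
V(l)=\int(B_{\rm in}-q_-)\,Z\chi\dd k .
\]
If the restriction of $V$ to $l>0$ is smooth up to $l=0$, then it is flat at $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G} and \eqref{Z}, for real $k$ we have
\[
\sigma\int E\phi\dd x=\Xi^+\int\sigma\phi\,e^{-\sigma\int_0^x\phi}\dd x=Z .
\]
So \eqref{idE} can be written as
\[
(B_{\rm in}-q_-)Z=-\sigma\int E\,\Big(\psi e^{\sigma A}-\phi\,(B-q_-)\Big)\dd x .
\]
On the right, the coefficients of $E\psi$ and $E\phi$ are smooth. Multiply by $\chi e^{-i\lambda l}$, integrate, and substitute $l=y-kx$. This gives
\[
\hat V(\lambda)=\int_\R\int E(z,k)\big(\psi\chi_1+\phi\chi_2\big)e^{-i\lambda(y-kx)}\dd z\dd k,
\]
where $\chi_1(z,k)$ and $\chi_2(z,k)$ are smooth and compactly supported in $k$.

Extend $\chi_1$ and $\chi_2$ almost analytically in $k$, and apply Stokes' theorem in $\Im k>0$. There $E$ is holomorphic and bounded. For $\lambda>0$, \eqref{r} shows that the exponential is at most $e^{-\lambda r\Im k}$ on the supports of $\phi$ and $\psi$. Therefore, for every $n$,
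\[
|\hat V(\lambda)|\le C_n\int_0^\infty t^ne^{-\lambda rt}\dd t=O(\lambda^{-n-1})\qquad(\lambda\to+\infty).
\]
On the other hand $V=0$ for $l<0$, so integration by parts gives $\hat V(\lambda)\sim\sum_nV^{(n)}(0^+)(i\lambda)^{-n-1}$. All the coefficients must vanish.
\end{proof}

\noindent We apply this first to lines that point strictly into the cone. The conclusion is stated in terms of the moments
\[
M_n(k)=\int\phi(x,kx)\,x^{-n}\dd x,\qquad n\ge0,
\]
which are bounded and vanish for $|k|>m$. Differentiating \eqref{eta} gives
\begin{equation}\label{etan}
\partial_l^n\eta(0,k)=\frac{\mathrm d^n}{\mathrm dk^n}\,\frac1{2\pi i}\int_{-m}^m\frac{M_n(k')}{k-k'}\dd k'.
\end{equation}

\begin{lemma}\label{lem:poly}
We have $M_0=0$. For $n\ge1$, the function $M_n$ agrees on $(-m,m)$ with a polynomial of degree less than $n$.
\end{lemma}

\begin{proof}
Let $I\subset(-m,m)$. For $k\in I$ and small $l>0$, the line enters $\Omega$ through the upper side at $x_+=l/(m-k)+O(l^2)$. Hence $B_{\rm in}-q_-=l\,p(l,k)$, where $p$ extends smoothly across $l=0$ and
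\[
p(0,k)=\frac{2m\sigma f(0)}{m^2-k^2}\neq0 .
\]
Take $\chi=\chi_0(l)\chi_1(k)/p$, where $\chi_0$ has small support and equals one near $0$, and $\chi_1$ is any test function supported in $I$. By Lemmas \ref{lem:weak} and \ref{lem:kink}, the function $\int Z\chi_1\dd k$ is flat at $l=0$.

By \eqref{stokes}, this says that for every $n$ the two distributional boundary values of $\partial_l^n\Xi(0,\cdot)$ agree on $(-m,m)$. These functions grow at most like a power of $1/|\Im k|$, so they extend holomorphically across $(-m,m)$ \cite[Section 3.1]{Hor}. For $n=0$, \eqref{Z} then gives $M_0=P(0,\cdot)=0$.

The extension of $\Xi(0,\cdot)$ has no zeros on $(-m,m)$, because $1/\Xi$ is bounded. For $n\ge1$, the derivative $\sigma\partial_l^n\eta$ is a polynomial in the quotients $\partial_l^j\Xi/\Xi$. So $\partial_l^n\eta(0,\cdot)$ also extends holomorphically across $(-m,m)$. By \eqref{etan} its jump is $-M_n^{(n)}$, which therefore vanishes there.
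\end{proof}

\noindent To show that these polynomials are zero we need the lines close to the upper side.

\begin{lemma}\label{lem:side}
There is $\epsilon>0$ such that $P(l,k)=0$ for almost all $(l,k)$ with $0<l<\epsilon$ and $|k-m|<\epsilon$.
\end{lemma}

\begin{proof}
If the upper side is not straight, then by analyticity and convexity the line $y=mx$ meets $\overline\Omega$ only at $0$. By \eqref{r}, all nearby lines miss the support of $\phi$, and we are done. So suppose that the upper side is the segment $\{(x,mx):0\le x\le L\}$. We use the variable $\kappa$ defined by
\[
k=m-l\kappa,
\]
so that the line $(l,k)$ crosses $y=mx$ at $x=1/\kappa$.

\emph{Step 1: a convergent expansion.} Let $\eta_n=\partial_l^n\eta(0,\cdot)/n!$. By \eqref{etan},
\[
\eta_n(k)=\frac{(-1)^n}{2\pi i}\int_{-m}^m\frac{M_n(k')}{(k-k')^{n+1}}\dd k' .
\]
By Lemma \ref{lem:poly} we have $\eta_0=0$. Expanding $M_n(k')$ in powers of $k-k'$ and integrating shows that $p_n=(k^2-m^2)^n\eta_n$ is a polynomial. Since $|M_n|\le Cr^{-n}$, we have $|p_n|\le C_1^n$ on the circle $|k|=2m$, and hence inside it. For $|l|<r|\Im k|$, Taylor expansion of \eqref{eta} gives
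\begin{equation}\label{series}
\eta(l,k)=\sum_{n\ge1}p_n(k)\Big(\frac{l}{k^2-m^2}\Big)^n .
\end{equation}

Fix a small $\rho>0$ and a number $\kappa_0>\max(2C_1/m,1/L)$. The series converges uniformly for $\kappa_0|l|\le|k-m|\le\rho$. For small $l>0$ it therefore continues $\eta(l,\cdot)$ holomorphically across the real axis in this annulus, and so
\begin{equation}\label{wedge}
P(l,k)=Z(l,k)=0\qquad\text{for }\kappa_0l<|k-m|<\rho .
\end{equation}
Moreover $l/(k^2-m^2)=1/(\kappa(l\kappa-2m))$. So for $|\kappa|=2\kappa_0$, the series \eqref{series} extends $\Xi(l,m-l\kappa)$ to a bounded holomorphic function of $l$ in a disc $|l|<l_1$. We take $l_1$ so small that $2\kappa_0l_1<\rho$.

\emph{Step 2: smoothness in $l$ at fixed $\kappa$.} Let $T_n$ be the Chebyshev polynomials, and put
\[
F_n(l)=\oint_{|\kappa|=2\kappa_0}\Xi(l,m-l\kappa)\,T_n(\kappa/\kappa_0)\dd\kappa .
\]
Then $F_n$ is holomorphic in $|l|<l_1$, with $|F_n|\le C^{n+1}$. For $0<l<l_1$ we can collapse the contour onto the real axis, which gives
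\begin{equation}\label{Fn}
F_n(l)=\int_{-\kappa_0}^{\kappa_0}Z(l,m-l\kappa)\,T_n(\kappa/\kappa_0)\dd\kappa .
\end{equation}
So $|F_n|\le C$ on $(0,l_1)$.

In the disc slit along $[0,l_1)$, the harmonic measure of the circle is $O(\sqrt t)$ at points within distance $t$ of $[0,l_1/2]$. The two constants theorem therefore bounds $F_n$, uniformly in $n$, within distance $c(n+1)^{-2}$ of that interval. Cauchy's estimates give
\begin{equation}\label{markov}
|F_n^{(j)}(l)|\le C_j(n+1)^{2j},\qquad 0\le l\le l_1/2 .
\end{equation}
A smooth function $\Phi$ on $[0,l_1/2]\times[-\kappa_0,\kappa_0]$ has an expansion $\sum\Phi_n(l)T_n(\kappa/\kappa_0)$, in which the coefficients and all their derivatives decay rapidly in $n$. By \eqref{Fn} and \eqref{markov},
\begin{equation}\label{pair}
\int_{-\kappa_0}^{\kappa_0}Z(l,m-l\kappa)\,\Phi(l,\kappa)\dd\kappa=\sum_n\Phi_n(l)F_n(l)
\end{equation}
is smooth up to $l=0$.

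\emph{Step 3: the radiation from the side.} The upper side ends at a vertex. So if $\rho$ is small, a line with $l>0$ and $|k-m|<\rho$ meets $\Omega$ only when $\kappa>1/L$, and it then enters at $x=1/\kappa$. On such lines
\[
B_{\rm in}-q_-=Q(l,\kappa):=B(1/\kappa,l,m-l\kappa)-q_-(l,m-l\kappa).
\]
The function $Q$ is smooth for small $l\ge0$ and $1/L\le\kappa\le\kappa_0$. Since $f\ge0$ and $f(0)>0$, we have $Q(0,\kappa)=B(1/\kappa,0,m)>0$. Extend $Q$ smoothly to $|\kappa|\le\kappa_0$, keeping $Q(0,\cdot)>0$. The extension does not change $QZ$.

Apply Lemma \ref{lem:kink} with $\chi=\chi_0(l)\chi_1(k)(m-k)^\nu$, where $\nu\ge0$ is an integer. Here $\chi_1$ is supported in $|k-m|<\rho$ and equals one near $m$, while $\chi_0$ has sufficiently small support and equals one near $0$. By \eqref{wedge}, for $l>0$,
\[
V(l)=\chi_0(l)\,l^{\nu+1}\int_{-\kappa_0}^{\kappa_0}Z(l,m-l\kappa)\,Q(l,\kappa)\,\kappa^\nu\dd\kappa .
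\]
This is smooth up to $l=0$ by Step 2. So the integral is flat at $0$ for every $\nu$.

Suppose that not all the $F_n$ are flat at $0$, and let $j$ be the least order for which some $F_n^{(j)}(0)\ne0$. By \eqref{markov}, the formula $\Phi\mapsto\sum_n\Phi_nF_n^{(j)}(0)$ defines a non-zero continuous functional on $C^\infty[-\kappa_0,\kappa_0]$. By \eqref{pair} and the flatness just proved, it annihilates $Q(0,\kappa)\kappa^\nu$ for every $\nu$. These functions span a dense subspace because $Q(0,\cdot)>0$, so we have a contradiction.

Thus every $F_n$ is flat at $0$ and, being holomorphic, vanishes identically. By \eqref{Fn} we get $Z(l,m-l\kappa)=0$ for $|\kappa|\le\kappa_0$ and $0<l<l_1$. Together with \eqref{Z} and \eqref{wedge}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\chi\in C_c^\infty(m-\epsilon,m+\epsilon)$, the function
\[
\int P(l,k)\chi(k)\dd k=\int\phi(z)\,x^{-1}\chi\Big(\frac{y-l}{x}\Big)\dd z
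\]
is smooth in $l$. By Lemma \ref{lem:side} it vanishes for small $l>0$. Differentiating $n$ times at $l=0$ gives $\int M_n\chi^{(n)}\dd k=0$. So $M_n$ is a polynomial near $k=m$, and this polynomial is zero because $M_n=0$ for $k>m$. By Lemma \ref{lem:poly}, $M_n=0$ for every $n$.

By \eqref{r} the support of $\phi$ lies over a compact interval in $x>0$, on which polynomials in $1/x$ are dense in the continuous functions. Hence $\phi(x,kx)=0$ for almost all $x$ and $k$, which means that $a=b$.

Now \eqref{id} says that $\int\psi e^{\sigma A}\dd x=0$ on almost every oriented line. This is the equation $R_{\tilde a}\psi=0$, so $f=g$ by \eqref{inj}.
\end{proof}

\subsection{Theorem \ref{thm3} and related results}\label{sec:thm3}

We now drop all assumptions on the shape of the body and place the corner in the source. In exchange we make assumptions on both pairs.

\begin{theorem}\label{thm3}
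Let $a,b\in C_c^\infty(\R^2)$, and let $f$ and $g$ be bounded and compactly supported. Suppose that near some point $z_0$ the difference $a-b$ is real analytic and
\[
f=f_0+f_1\mathbf 1_S,\qquad g=g_0+g_1\mathbf 1_S .
\]
Here $f_0,f_1,g_0,g_1$ are smooth, $f_1(z_0)\ne0$, and $S$ is the image of a quadrant under a local diffeomorphism taking its vertex to $z_0$. If $R_af=R_bg$, then $a=b$ and $f=g$.
\end{theorem}

\noindent Take $z_0=0$, and let $e_1$ and $e_2$ be the unit tangents to the two edges of $S$ at $0$. If $\theta$ is parallel to neither, then for small $s$ the line $s\theta^\perp+t\theta$ meets the edges, continued smoothly past $0$, at $t=t_1(s,\theta)$ and $t=t_2(s,\theta)$. The difference $t_2-t_1$ has a simple zero at $s=0$.

\begin{lemma}\label{lem:formal}
For each such $\theta$,
\[
\int_{t_1}^{t_2}\big(f_1e^{-Da}-g_1e^{-Db}\big)(s\theta^\perp+t\theta,\theta)\dd t=O(s^\infty).
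\]
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off with small support which equals one near $0$. Let $\rho(\theta)$ be a test function supported in a short arc of the permitted directions.

The function $\int R_a((1-\chi)f)(s,\theta)\rho(\theta)\dd\theta$ is smooth near $s=0$. Indeed, it is the integral of $(1-\chi)f$ against $\int\delta(s-z\cdot\theta^\perp)e^{-Da}\rho\dd\theta$, and this kernel is smooth for $|z|>|s|$. The term $\chi f_0$ also has a smooth transform, and the same statements hold for $g$.

So the line integral of $\chi\mathbf 1_S(f_1e^{-Da}-g_1e^{-Db})$ becomes smooth at $s=0$ after integration against $\rho$. On each side of $s=0$ this line integral is given by a smooth function of $(s,\theta)$. Up to sign, the two functions differ by the integral in the statement. Since $\rho$ is arbitrary, the Taylor series of that integral vanishes.
\end{proof}

\noindent The leading term in Lemma \ref{lem:formal} gives $f_1(0)=g_1(0)e^{D\phi(0,\theta)}$, for all $\theta$ by continuity. So $h=\log(f_1/g_1)$ is smooth near $0$, and
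\[
\Lambda(z,\theta)=D\phi(z,\theta)-h(z)
\]
vanishes at $z=0$. It satisfies
\begin{equation}\label{Lambda}
\theta\cdot\nabla\Lambda=-\phi-\theta\cdot\nabla h .
\end{equation}

\begin{lemma}\label{lem:flat}
For every $\theta$, the function $\Lambda(\cdot,\theta)$ is flat at $0$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Lambda_n(z,\theta)$, with $n\ge1$, be the first homogeneous Taylor term in $z$ that does not vanish identically. We use subscripts in the same way for the Taylor terms of $\phi$ and $h$.

The integrand in Lemma \ref{lem:formal} is $f_1e^{-Da}(1-e^\Lambda)$. So $\Lambda_n(\cdot,\theta)$ has mean zero on every segment parallel to $\theta$ that joins $\R e_1\setminus\{0\}$ to $\R e_2\setminus\{0\}$. This holds for both orientations, so it also holds for the parts $\Lambda^o$ and $\Lambda^e$ of $\Lambda_n$ that are odd and even in $\theta$. By \eqref{Lambda},
\[
\theta\cdot\nabla\Lambda^o=-\phi_{n-1},\qquad\theta\cdot\nabla(\Lambda^e+h_n)=0 .
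\]

Consider the segment $z(t)=te_1+\epsilon(1-t)e_2$, $0\le t\le1$, as $\epsilon\to0$. At its initial point $\Lambda^o$, $\Lambda^e$ and $h_n$ are all $O(\epsilon^n)$. The two conditions of mean zero therefore give
\[
\int_0^1(1-t)\,\phi_{n-1}(z(t))\dd t=O(\epsilon^n),\qquad\int_0^1h_n(z(t))\dd t=O(\epsilon^n).
\]
Both integrals are polynomials in $\epsilon$. Their coefficients are positive multiples of the coefficients of $\phi_{n-1}$ and of $h_n$ in the basis $e_1,e_2$. Hence $\phi_{n-1}=0$, and $h_n$ depends only on the coordinate along $e_2$. Exchanging $e_1$ and $e_2$ gives $h_n=0$.

So $\Lambda_n$ is constant on each of the segments, and its mean there is zero. It follows that $\Lambda_n=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem:flat} and the even and odd parts of \eqref{Lambda}, both $\phi$ and $\nabla h$ are flat at $0$. By analyticity $\phi$ vanishes near $0$. Also $\nabla D\phi=\nabla\Lambda+\nabla h$ is flat at $0$, so all derivatives of positive order of
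\[
\int_{\mathbb S^1}D\phi(z,\theta)\dd\theta=\int\frac{\phi(z')}{|z-z'|}\dd z'
\]
vanish at $0$. Identify $\R^2$ with $\C$ and apply $\partial_z^i\partial_{\bar z}^j$. This gives
\[
\int\phi(z)\,|z|^{-1}z^{-i}\bar z^{-j}\dd z=0\qquad(i+j\ge1).
\]
By the Stone--Weierstrass theorem on the support of $\phi$, we get $\phi=0$. Then $f=g$ by \eqref{inj}.
\end{proof}

\section{Examples}\label{sec:ex}

Theorem \ref{thm2} applies to every pair of polynomials with $f>0$ on a convex polygon, a lens or a half disc. The pairs it identifies are therefore dense in $C^\infty(\overline\Omega)^2$ among those with $f\ge0$. It also applies to any smooth pair with $f\ge0$ on a square that is constant, with $f>0$, near one corner.

The corner cannot be omitted, as the following form of the radial examples of \cite{GN,Ste} shows. Let $\Omega$ be the unit disc, let $f=1$ on $\Omega$, and let $a\in C_c^\infty(\Omega)$ be radial and non-zero. Then $R_af-R_0f$ is independent of $\theta$, even in $s$, smooth, and supported in $|s|<1$. By the range and support theorems for the Radon transform \cite{Hel}, it equals $R_0h$ for some $h\in C_c^\infty(\Omega)$. So $(a,1)$ and $(0,1+h)$ have the same data, although both pairs are constant near the whole boundary. On any convex polygon that contains the support of $a$, the pair $(a,1)$ is uniquely determined.

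In three dimensions an edge plays the part of the corner. The data are then the attenuated integrals along all oriented lines.

\begin{corollary}
Let $\Omega\subset\R^3$ be a bounded convex polyhedron or a finite circular cylinder, and let $z_0$ be a point of an edge other than a vertex. Suppose that $a,f\in C^\infty(\overline\Omega)$ are analytic at $z_0$, that $f\ge0$, and that $f(z_0)>0$. Then the data determine $(a,f)$ among all pairs in $L^\infty(\Omega)^2$.
\end{corollary}

\begin{proof}
The planes that cross the edge transversally near $z_0$ form an open set, and every point of $\Omega$ lies on one of them. Almost every such plane cuts $\Omega$ in a convex curvilinear polygon to which Theorem \ref{thm2} applies. The result follows from Fubini's theorem.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that a single corner, with analytic coefficients near it, makes the SPECT identification problem globally uniquely solvable for variable attenuation. At a vertex of the body no information about the competing pair is needed beyond its boundedness and the outline of the body. At a corner of the source neither the outline nor the size of the support of $f$ matters.

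Several questions remain. We do not know whether analyticity at the vertex can be weakened to smoothness. Theorem \ref{thm2} allows the competing pair to jump but requires the true pair to be smooth inside the body, and it would be natural to admit interfaces as in \cite{HR1,HR2}. Our proofs use derivatives of every order and give no stability estimate. Finally, they do not classify the exceptional pairs on a smooth strictly convex body.

\end{document}
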